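# The Complexity of Choosing Tile Concentrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the Tile Concentrations Problem of Adleman et al. (STOC 2002): given an aTAM system with a unique terminal assembly, share a unit of concentration among its tile types so as to minimise the expected assembly time.

The exact problem is #P-hard, as they conjectured, already for partial order systems at temperature 2. The proof rests on an *Extrapolation Lemma*, which recovers the expected time at prescribed concentrations from a series of optimal times.

We then determine how well the optimum can be approached. Partial order systems admit a fully polynomial randomised approximation scheme, where the known ratio was $O(\log n)$. For general systems, approximation within $2^{(\log n)^{1-\varepsilon}}$ is NP-hard for every $\varepsilon>0$.

## 1 Introduction

Algorithmic self-assembly treats a test tube as a computer, and a set of molecules as its program. In Winfree's abstract Tile Assembly Model (aTAM) [16], these molecules are square tiles which attach one at a time to a growing seed. Adleman, Cheng, Goel and Huang [1] gave this model a notion of running time: a tile arrives at a site which accepts it at a rate equal to the concentration of its type.

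Two features make running time an optimisation problem. The total concentration is bounded, so favouring one tile type slows down the others. Moreover, growth is parallel, so the number of copies of a type says little about how much it deserves. What matters is how often the rest of the assembly waits for it.

Adleman, Cheng, Goel, Huang, Kempe, Moisset de Espanés and Rothemund [2] introduced this problem together with the Minimum Tile Set Problem. They proved the latter NP-complete. For concentrations, they gave an $O(\log n)$-approximation on *partial order systems*, in which each tile waits for a fixed set of neighbours, and conjectured that the exact problem is #P-hard. Chen and Kao [6] later showed that a square-root rule is optimal on a restricted class of systems. They also showed that the time at *given* concentrations can be estimated by simulation.

Three questions remained: the exact complexity, the best ratio for partial order systems, and the approximability of the other systems. This paper proves the conjecture, brings the ratio down to $1+\varepsilon$ by a randomised algorithm, and rules out any polylogarithmic ratio in general unless P = NP.

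The exact result is akin to hardness results on longest paths with random lengths, from Hagstrom [11] to Ando [3]. In those, the reduction chooses the distributions. Here they are chosen by the optimiser, and this is the main obstacle. We steer the optimiser with a long sequential preamble, then remove the remaining error by extrapolation. The counting problem comes from Dittmer and Pak [10]. It is reached by interpolation in the tradition of Valiant [15]; Arenas, Schild and Subercaseaux [4] also reach it through the limit of a rational function.

The approximation scheme is an instance of sample average approximation [12]. The inapproximability result follows the route of Dinur and Safra [9] from probabilistically checkable proofs to monotone formulas. Its new part is a planar tile system which evaluates such a formula through delays.

Section 2 gives the definitions, the Extrapolation Lemma and the main theorems. Section 3 works with networks of exponential delays, which Section 4 turns into tiles, completing the proof of #P-hardness. Section 5 deals with approximation. The Extrapolation Lemma is proved in Appendix A.

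## 2 Definitions and statement of the main results

### 2.1 Notations

For a vector $r$ of positive reals, $|r|$ is the sum of its entries. A *clock* is an exponential random variable of mean 1. Clocks are written $\xi_z$, and distinct clocks are independent. A glue of strength 2 is *strong*, and one of strength 1 is *weak*. Glues which are not mentioned in a construction have strength 0.

### 2.2 Assembly time in the abstract Tile Assembly Model

**Definition 1 (Tile system).** A tile type is a unit square with a glue on each side. Each glue has a non-negative integer strength, and adjacent tiles *bind* when their facing glues are equal and have positive strength. A *system* $\mathcal S$ consists of finitely many tile types, a seed tile and a temperature $\tau$. Starting from the seed, a tile may attach at an empty position if it binds there with total strength at least $\tau$. The system is *directed* if it has exactly one terminal assembly.

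All systems below are directed, with a finite terminal assembly $\Gamma$ which is given with the input. Write $n$ for the number of tiles of $\Gamma$, and $k$ for the number of types occurring at its non-seed positions. Every producible assembly is part of $\Gamma$, so only $\Gamma(z)$ ever attaches at $z$.

**Definition 2 (Assembly time [1, 2]).** Let $r$ give a positive rate to each of these $k$ types. Consider the continuous-time Markov chain in which each possible attachment of a tile of type $t$ has rate $r_t$. Then $T_{\mathcal S}(r)$ is the expected time it takes to go from the seed to $\Gamma$. A *concentration vector* is a rate vector $c$ with $|c|\le1$, and
$$\mathrm{OPT}(\mathcal S)=\min_{|c|\le 1}T_{\mathcal S}(c).$$

A position which accepts its tile keeps accepting it until it is filled. By memorylessness, the chain can thus be run as follows: position $z$ is filled $\xi_z/r_{\Gamma(z)}$ time units after it first accepts its tile. Call this quantity the *delay* of $z$.

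The completion time is at least any one delay and at most the sum of all delays. Hence $T_{\mathcal S}(r)\ge 1/r_t$ for each $t$, the minimum above is attained, and $1\le\mathrm{OPT}\le n^2$. Also, $T_{\mathcal S}(\alpha r)=T_{\mathcal S}(r)/\alpha$. Minimising $\mathrm{OPT}/\alpha+\alpha$ over $\alpha>0$ gives an unconstrained form of the problem:
$$2\sqrt{\mathrm{OPT}(\mathcal S)}=\min_{r>0}\big(T_{\mathcal S}(r)+|r|\big).\tag{1}$$

### 2.3 Partial order systems and the Extrapolation Lemma

**Definition 3 (Partial order system [2]).** A directed system is a *partial order system* if, whenever two tiles bind in $\Gamma$, the same one of them is placed first in every assembly sequence.

**Definition 4 (Network).** A *network* is a finite acyclic directed graph $G$. Given a positive rate $y_z$ for each node, let
$$T_G(y)=\mathbb E\Big[\max_{\text{directed paths }P}\ \sum_{z\in P}\xi_z/y_z\Big].$$

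In a partial order system, orient each bond from its earlier tile to its later tile. A position then accepts its tile exactly when all of its in-neighbours are filled. The non-seed positions therefore form a network $G$, which can be read off any assembly sequence, and $T_{\mathcal S}(r)=T_G(y)$ for $y_z=r_{\Gamma(z)}$.

The next lemma turns optimal values into values at a chosen point.

**Lemma 5 (Extrapolation).** Let $G$ be a network with $m$ nodes, and let $a$ give a positive integer to each node. For an integer $s\ge1$, set
$$\Phi(s)=\min_{r>0}\Big(T_G(r)+\sum_z\frac{s^2a_z^2}{r_z}+|r|\Big).$$
For $K\ge1$ and $1\le j\le K$, let $s_j=2^8m^2j$ and $\gamma_j=\prod_{1\le i\le K,\ i\ne j}\frac{j^2}{j^2-i^2}$. Then
$$\Big|\,T_G(a)-\sum_{j=1}^K\gamma_j\,s_j\big(\Phi(s_j)-2s_j|a|\big)\Big|\le 4m\cdot7^{-K}.$$

A single large $s$ pulls the minimiser towards $sa$, but only up to an inverse polynomial error. The lemma says that $K$ values of $s$, all of polynomial size, make the error exponentially small. Its proof is in Appendix A.

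### 2.4 The complexity of the Tile Concentrations Problem

**Theorem 6.** For partial order systems at temperature 2, both of the following tasks are #P-hard under polynomial-time Turing reductions:

1. given a rational $\theta$, decide whether $\mathrm{OPT}\le\theta$;
2. given $b$ in unary, find a concentration vector $c$ with $T_{\mathcal S}(c)\le(1+2^{-b})\,\mathrm{OPT}$.

The proof is a chain of four reductions:

- either task yields polynomially many bits of OPT (Lemma 12);
- the optimal times of suitable systems give the numbers $\Phi(s)$ of a square grid (Lemma 11);
- these give the expected time of the grid at prescribed rates (Lemma 5);
- these expected times count the linear extensions of a poset (Lemma 10).

**Theorem 7.** There is a randomised algorithm which, given a partial order system and $\varepsilon\in(0,1]$, runs in time polynomial in the input size and $1/\varepsilon$ and returns a concentration vector $c$. With probability at least $3/4$, it satisfies $T_{\mathcal S}(c)\le(1+\varepsilon)\,\mathrm{OPT}$.

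**Theorem 8.** Fix $\varepsilon\in(0,1)$. For directed systems at temperature 2, it is NP-hard to approximate OPT within a factor $2^{(\log n)^{1-\varepsilon}}$. It is also NP-hard to find concentrations achieving that ratio.

## 3 An abstract model: exponential networks

A network is itself a Markov chain. Call a node *available* if it is not done and all its in-neighbours are. An available node $z$ becomes done at rate $y_z$. A *history* is a sequence $z_1,\dots,z_j$ in which each node is available once the previous ones are done. Let $R(z_1\dots z_j)$ be the sum of the rates of the nodes available after this history. Adding up the expected holding times gives
$$T_G(y)=\sum_{j=0}^{m-1}\ \sum_{z_1\dots z_j}\ \frac1{R(z_1\dots z_j)}\prod_{i=1}^j\frac{y_{z_i}}{R(z_1\dots z_{i-1})},\tag{2}$$
where the inner sum is over histories.

For a permutation $\pi$ of $\{1,\dots,p\}$, order the points $(i,\pi(i))$ coordinatewise. Let $e(\pi)$ be the number of linear extensions of this poset.

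**Theorem 9 (Dittmer and Pak [10]).** Computing $e(\pi)$ from $\pi$ is #P-complete.

The *grid of side $h$* is the network on $\{1,\dots,h\}^2$ with unit arcs pointing east and north.

**Lemma 10.** The following task is #P-hard: given a grid $G$, positive integer rates $a$ in unary and $b$ in unary, compute $T_G(a)$ to within $2^{-b}$.

*Proof.* Given $\pi$, take the grid of side $p+1$, with $m=(p+1)^2$ nodes. Give rate 1 to the *marked* nodes $(i+1,\pi(i))$, rate $\lambda$ to the *probe* $(1,p+1)$, and rate $x$ to all other nodes. Let $F(x,\lambda)$ be the resulting value of $T_G$.

We first compute $F$ as a rational function. Each denominator in (2) has the form $ix+j+l\lambda$, where $0\le i,j\le m$, $l\in\{0,1\}$ and $(i,j,l)\ne0$. Each term has at most $m$ such denominators. Let $D(x,\lambda)$ be the product of the $m$-th powers of all these forms. Then $DF$ is a polynomial with integer coefficients, of degree at most $d=2m(m+1)^2$.

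At a point of $\{1,\dots,d+1\}^2$, the integer $D$ has polynomially many bits. Approximating $F$ there to within $1/(3D)$ determines the integer $DF$. Interpolation then gives the polynomial $DF$ in polynomial time.

Now let $x\to\infty$. The nodes of rate $x$ contribute at most $m/x$ to $F$. A set of marked nodes lies on a directed path exactly when it is a chain, and no directed path contains both the probe and a marked node. Let $L$ be the largest sum of clocks along a chain of the poset, and let $\xi$ be the clock of the probe. Then
$$F_\infty(\lambda):=\lim_{x\to\infty}F(x,\lambda)=\mathbb E\max(L,\xi/\lambda)=\mathbb E L+\frac{\mathbb E\,e^{-\lambda L}}{\lambda}.$$

The variable $L$ is the completion time of the poset, seen as a network with unit rates. When $w$ elements are available, each comes next with probability $1/w$, and the holding time has Laplace transform $w/(\lambda+w)$. Hence
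$$\mathbb E\,e^{-\lambda L}=\sum_{\text{linear extensions}}\ \prod_{j=0}^{p-1}\frac1{\lambda+w_j},$$
where $w_j$ is the number of elements available after $j$ steps of the extension. It follows that
$$e(\pi)=\lim_{\lambda\to\infty}\lambda^{p+1}\big(F_\infty(\lambda)-F_\infty(\infty)\big).$$
All these limits are read off the leading coefficients of known polynomials. Theorem 9 concludes. ∎

## 4 A tile system with a preamble

A *hard-coded path* is a path of tiles of distinct types in which consecutive tiles share a strong glue used for nothing else. Once its first tile is placed, it grows one tile at a time.

### 4.1 The construction

**Lemma 11.** Let $G$ be a grid of side $h\ge2$, and let $\ell_z$ be a positive integer for each node. In time polynomial in $h$ and $|\ell|$, one can build a partial order system $\mathcal S$ at temperature 2 with the following property. Its non-seed types are a non-empty set $\mathcal F$ of *frame* types and one type per node of $G$, and
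$$T_{\mathcal S}(r)=\sum_{f\in\mathcal F}\frac1{r_f}+\sum_{z\in G}\frac{\ell_z}{r_z}+T_G\big((r_z)_{z\in G}\big).\tag{3}$$

*Proof.* The type of node $(i,j)$ has weak glues $\mathsf h_{i-1,j}$ to the west, $\mathsf h_{i,j}$ to the east, $\mathsf v_{i,j-1}$ to the south and $\mathsf v_{i,j}$ to the north. These glues are all distinct. Every other tile of $\Gamma$ is a frame tile with a type of its own.

*The preamble.* A *link* for node $z$ fills a $3\times3$ square in the following order.

```
1 8 9
2 7 6
3 4 5
```

Tiles 1 to 7 form a hard-coded path. Tile 1 shows the west glue of $z$ on its east side, and tile 7 shows the south glue of $z$ on its north side. Tile 8 is therefore a copy of the type of $z$. Tile 9 is a frame tile which binds to the east glue of tile 8 and to a fresh weak glue on top of tile 6. A fresh strong glue on its east side starts the next link.

Place $\ell_z$ links for each $z$, side by side in rows $h-2$ to $h$, with the last link ending at $(-1,h)$. Tile 1 of the first link is the seed.

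*The border.* From $(-1,h)$, a hard-coded path goes to $(0,h)$, down to $(0,-1)$, east to $(h,-1)$, up to $(h,0)$, and finally west to $(1,0)$. Its tile at $(0,j)$ shows $\mathsf h_{0,j}$ to the east, and its tile at $(i,0)$ shows $\mathsf v_{i,0}$ to the north, for $1\le i,j\le h$.

*Growth.* Until the border is complete, exactly one empty position faces either a strong glue or two weak glues, namely the next one in the order above. These glues determine its tile. In particular, the north glue of each tile 8 faces a position which sees no other glue.

After that, $(1,1)$ accepts its tile. By induction, the filled part of the grid is closed under moving west or south. So $(i,j)$ accepts a tile exactly when its west and south neighbours are present, and that tile has type $(i,j)$. No position outside the described assembly faces more than one weak glue.

The system is thus a partial order system. Its preamble and border are sequential and precede the whole grid, which gives (3). ∎

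### 4.2 Reading the optimum

**Lemma 12.** For the systems of Lemma 11, an oracle for either task of Theorem 6 yields $\sqrt{\mathrm{OPT}}$ to within $2^{-b}$, in time polynomial in $n$ and $b$.

*Proof.* For the first task, use binary search in $[1,n^2]$.

For the second, fix a frame type $f$. By (3), $T_{\mathcal S}(c)-1/c_f$ depends only on the other rates and is homogeneous of degree $-1$. Let $U$ be its minimum when those rates sum to 1. A concentration vector with $c_f=x$ then has time at least $1/x+U/(1-x)$, and this bound is attained. We have the identity
$$\frac1x+\frac U{1-x}=(1+\sqrt U)^2+\frac{\big(1-x(1+\sqrt U)\big)^2}{x(1-x)}.$$
Hence $\sqrt{\mathrm{OPT}}=1+\sqrt U$. Moreover, a vector within a factor $1+2^{-b'}$ of the optimum satisfies $(1-c_f\sqrt{\mathrm{OPT}})^2\le2^{-b'}n^2$. For a suitable $b'=2b+O(\log n)$, the number $1/c_f$ is the required approximation. ∎

*Proof of Theorem 6.* Let $(G,a,b)$ be an instance of the task of Lemma 10, with $m$ nodes. Choose $K=O(b+\log m)$ such that $4m\cdot7^{-K}\le2^{-b-1}$.

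For each $j\le K$, apply Lemma 11 with $\ell_z=s_j^2a_z^2$. This gives a system $\mathcal S_j$ of polynomial size, with frame types $\mathcal F_j$. In (1), each frame type contributes $\min_{x>0}(1/x+x)=2$. By (3),
$$2\sqrt{\mathrm{OPT}(\mathcal S_j)}=2|\mathcal F_j|+\Phi(s_j).$$
Lemma 12 therefore provides each $\Phi(s_j)$ to any polynomial number of bits. Since $|\gamma_j|\le K^{2K}$, this is enough to evaluate the sum in Lemma 5 to within $2^{-b-1}$. We obtain $T_G(a)$ to within $2^{-b}$, which is #P-hard by Lemma 10. ∎

## 5 The reach of approximation

In a partial order system, the completion time is a maximum of sums of delays, which makes the problem convex. In a general system, a position may be reached by whichever of several routes is fastest. The concentrations must then favour some routes over others, and that choice can encode an NP-hard problem.

### 5.1 Partial order systems

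*Proof of Theorem 7.* Let $\eta=\varepsilon/20$; we may take $\eta$ rational. Work with the variables $u_t=1/c_t$. The assembly time is $f(u)=\mathbb E\,Z(u)$, where
$$Z(u)=\max_P\sum_{z\in P}\xi_z\,u_{\Gamma(z)}.$$
The function $f$ is defined for all $u\ge0$, is homogeneous of degree 1, and satisfies $f(u)\ge\|u\|_\infty$.

*Sampling.* Truncate and round the clocks to rational variables $\xi'_z\in[0,B]$, with $B=O(\log(n/\eta))$ and $\mathbb E|\xi_z-\xi'_z|\le\eta/n$, which can be sampled from polynomially many random bits. On the cube $[0,1]^k$, this changes $f$ by at most $\eta$. It also makes $Z$ bounded by $nB$ and $nB$-Lipschitz for the sup norm.

Let $\hat f$ be the average of $Q$ independent samples of this modified $Z$. Take a net of the cube with mesh at most $\eta/(nB)$ and $(O(nB/\eta))^k$ points. By Hoeffding's inequality and a union bound, some
$$Q=O\big((nB/\eta)^2\,k\log(nB/\eta)\big)$$
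makes the sampling error at most $\eta$ on the whole net, with probability at least $3/4$. In that case $|\hat f-f|\le4\eta$ on the cube. By homogeneity,
$$|\hat f(u)-f(u)|\le4\eta f(u)\qquad\text{for all }u\ge0.\tag{4}$$

*Optimising.* Write $\xi^i_z$ for the clocks of sample $i$, and let $V$ be the set of powers of $1+\eta$ in $[1,n^2]$. Solve the linear program which minimises $\frac1Q\sum_iM^i$ subject to:

- $1\le u_t\le n^2$ and $\sum_tc_t\le1$;
- $c_t\ge2/v-u_t/v^2$ for each type $t$ and each $v\in V$;
- $C^i_{\mathrm{seed}}=0$, and $C^i_z\ge C^i_{z'}+\xi^i_zu_{\Gamma(z)}$ for each oriented bond $z'\to z$;
- $M^i\ge C^i_z$ for all $i$ and $z$.

For fixed $u$, the least value of the objective is $\hat f(u)$. The second group of constraints consists of tangents to $u\mapsto1/u$. The true optimiser $u^*$ has entries between 1 and $\mathrm{OPT}\le n^2$, so it is feasible with $c_t=1/u^*_t$. Hence the solution $u$ satisfies $\hat f(u)\le\hat f(u^*)$.

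For each $t$, choose $v\in V$ with $v\le u_t\le(1+\eta)v$. Then
$$c_t\ge\frac{1-(u_t/v-1)^2}{u_t}\ge\frac{1-\eta^2}{u_t}.$$
So the numbers $(1-\eta^2)/u_t$ form a concentration vector, which the algorithm returns. By (4), its time is
$$\frac{f(u)}{1-\eta^2}\le\frac{1+4\eta}{(1-4\eta)(1-\eta^2)}\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.\qquad∎$$

### 5.2 From constraints to literals

The reduction for Theorem 8 starts from the following PCP theorem, also stated in the introduction of [8].

**Theorem 13 (Dinur, Fischer, Kindler, Raz and Safra [7]).** For every $\varepsilon'\in(0,1)$ there is a constant $q$ and a polynomial-time reduction with the following property. A 3SAT formula of size $N$ is mapped to a system of constraints, each on at most $q$ variables, over an alphabet of size $\delta^{-O(1)}$, where $\delta=2^{-(\log N)^{1-\varepsilon'}}$. If the formula is satisfiable, some assignment satisfies every constraint. Otherwise, no assignment satisfies more than a fraction $\delta$ of them.

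Let $C_1,\dots,C_M$ be the constraints. The local assignments accepted by each of them can be listed in polynomial time. We may assume that each list is non-empty, that each constraint involves a variable, and that each variable is used.

A *literal* is a pair $(x,a)$ of a variable and a value. Its *weight* is the number $w_x$ of constraints involving $x$. Let $W=\sum_xw_x\le qM$. A set of literals is a *cover* if, for each constraint, it contains all the literals of some accepted local assignment. Set $g=\frac12(4\delta)^{-1/q}$, which exceeds 1 for large $N$.

**Lemma 14.** If some cover has total weight at most $gM$, then the formula is satisfiable.

*Proof.* Let $L_x$ be the number of literals of $x$ in the cover. The total weight is $\sum_j\sum_{x\in C_j}L_x$, so at least half of the constraints have $\sum_{x\in C_j}L_x\le2g$. Give each variable a uniformly random value among its literals in the cover. Each of those constraints is satisfied with probability at least $(2g)^{-q}=4\delta$. Some assignment therefore satisfies a fraction $2\delta>\delta$ of all constraints. ∎

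### 5.3 A tile system which waits for a cover

The basic part is the zig-zag counter of Rothemund and Winfree [13]. Fix a width $\beta\ge2$, and let $H=2^{\beta+1}+1$ and $\Lambda=\beta H$.

**Fuses.** An *ascending fuse* is a set of $O(\beta)$ types with glues of their own. It is lit by a strong glue on top of a tile, say at $(0,0)$, and fills $[0,\beta-1]\times[1,H]$ one tile at a time.

Row 1 is hard-coded and writes zero from west to east. Even rows copy the number below them from east to west. Later odd rows add one to it from west to east. Each row after the first starts on a strong glue above the end of the previous row. Its other tiles bind by two weak glues, to their predecessor and to the tile below. Glues record the column, the parity of the row, and a bit or a carry.

The counter overflows at $(\beta-1,H)$, and that tile shows a strong *exit* glue to the north instead of starting a new row. A fuse thus has $\Lambda$ tiles. A *descending fuse* is its mirror image in a horizontal line.

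**Arches.** The *arch* of a literal consists of:

- an ascending fuse, lit from $(0,0)$;
- two tiles, at $(\beta-1,H+1)$ and $(\beta,H+1)$;
- a descending fuse, which ends at $(2\beta-1,1)$;
- one tile at $(2\beta-1,0)$, showing a weak glue $\omega$ to the east.

Strong glues join these parts in order. All arches of a literal use the same $O(\beta)$ types, and different literals use disjoint sets of types.

**Masts.** A *mast* is an ascending fuse followed by two hard-coded tiles above its exit. The upper one, in row $H+2$, shows a weak glue $\mu$ to the north. All masts use the same types.

**Branches.** There is one *branch* for each constraint $C_j$ and each local assignment $(a_x)_{x\in C_j}$ which it accepts. From west to east, the branch consists of $w_x$ arches of the literal $(x,a_x)$ for each $x\in C_j$, followed by one mast.

Each arch or mast is lit by a *lighter*, a tile of row 0 with a type of its own. The first lighter of a branch binds to the tile below it by a fresh strong glue. Each later lighter binds to the glue $\omega$ of the preceding arch and to a fresh weak glue on the tile below it.

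**Blocks.** A *block* contains all the branches side by side, grouped by constraint, and the following parts.

- The *rail* is a hard-coded path running east in row $-1$. It carries the glues for the lighters.
- The *gate* of $C_j$ is the segment of row $H+3$ above the branches of $C_j$. Its tiles have types of their own. Each has fresh weak glues towards its neighbours in the gate and towards the north. Those directly above the top tile of a mast also have $\mu$ to the south.
- The *ceiling* of $C_j$ is a hard-coded path running east in row $H+4$. It matches the north glues of the gate.
- West of all branches, the rail leads through a lighter, an ascending fuse called the *pillar*, and a hard-coded path to the ceiling of $C_1$.
- For $j<M$, a hard-coded path leads from the easternmost tile of the gate of $C_j$, through a spare column, to the ceiling of $C_{j+1}$.
- From the easternmost tile of the last gate, a hard-coded path leads to a descending fuse called the *return*, east of all branches. Two more hard-coded tiles reach row $-1$. The second is the *last tile* of the block, and shows a weak glue $\omega'$ to the east.

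The first tile of the rail binds by $\omega'$ to the west and by a weak glue $\varphi$ to the south.

**The whole system.** The seed lies in row $-1$ and shows $\omega'$ to the east. From it, a hard-coded *floor* runs east along row $-2$. The floor shows $\varphi$ at $J$ places, spaced one block width apart, starting under the east neighbour of the seed. The $J$ blocks which grow there all use the same types.

Here $J\ge2$ is the number of literals plus the number of arches and branches in a block. Take $\beta$ least with $2^\beta\ge J^4$. Then $J$ is polynomial in $N$, and so is $n=O(J^2\Lambda)$.

**Lemma 15.** The system is directed, and $\Gamma$ consists of the seed, the floor and $J$ blocks. In every assembly sequence:

1. no tile of a block attaches before the last tile of the previous block;
2. the tiles of a branch attach one at a time, in order;
3. the last tile of a block attaches only after, for each constraint, one of its branches in that block is complete.

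*Proof.* Each tile outside the gates, other than the seed, was described with *inputs*: one strong glue or two weak glues. We show by induction that tiles attach only at their intended positions, and that those outside the gates attach only after their inputs are present.

Under this hypothesis, an empty position outside the gates faces only its own inputs, with two exceptions.

- A ceiling position or the top position of a mast may also face one weak glue of a gate tile. Its input is strong, so this extra glue enables nothing.
- A position outside $\Gamma$ may face a single weak glue, left by the last row of a fuse or by the final block. Nothing attaches there.

In every other case the inputs determine the type. An empty gate position faces only weak glues of its intended tile. Any two of them include a fresh one, which determines the type. This completes the induction.

Once its ceiling and one of its masts are present, a gate can be filled in both directions from that mast. Every intended tile therefore eventually attaches, and $\Gamma$ is the only terminal assembly.

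The first tile to attach in a gate has no neighbour in that gate. It needs both the ceiling and a complete mast. Each later ceiling needs the previous gate, and the return needs the last gate. This gives item 3, and items 1 and 2 follow from the order of the inputs. ∎

### 5.4 The time of the system

**Lemma 16.** If the formula is satisfiable, then $\mathrm{OPT}=O(JM\Lambda\log^2J)$.

*Proof.* We use the following bound. If $S_1,\dots,S_h$ are sums of independent exponential variables, each sum having mean at most $\nu$, then
$$\mathbb E\max_iS_i\le2\nu(1+\ln h).\tag{5}$$
Indeed, $1/(1-y)\le e^{2y}$ on $[0,\frac12]$ gives $\mathbb E\,e^{S_i/2\nu}\le e$, and Jensen's inequality concludes.

Fix a satisfying assignment. Call a branch *chosen* if it agrees with that assignment, so that each constraint has one chosen branch per block. Call a tile *auxiliary* if it is in no arch, mast, pillar or return. There are $O(\beta J^2)$ auxiliary tiles in $\Gamma$. Split the concentration into four quarters:

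- one shared equally among the auxiliary types;
- one shared equally among the $O(\beta)$ types of the mast, pillar and return;
- one shared equally among the $O(\beta J)$ types of all arches;
- one given to the true literals, $(x,a_x)$ receiving $w_x/(4W)$, shared equally among its $O(\beta)$ types.

To bound the time from above, let each gate wait for its ceiling and its chosen mast, and fill outwards from that mast. The resulting dependencies form a network. In each block, a path of this network meets the pillar or at most one branch, and possibly the return. It meets at most one unchosen branch overall, since nothing depends on such a branch.

The completion time is therefore at most the sum of four terms. In the last two, the *length* of a branch is the sum of the delays in its arches and mast.

1. *All auxiliary delays.* Their total mean is $O(\beta^2J^4)=O(\beta\Lambda)$.
2. *All pillars and returns.* Their total mean is $O(J\beta\Lambda)$.
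3. *The longest chosen branch of each block.* In a chosen branch, the $w_x$ arches of $x$ have $O(w_x\Lambda)$ tiles, each of rate $\Omega(w_x/(\beta W))$. The branch has mean length $O(q\beta W\Lambda)=O(\beta M\Lambda)$. By (5), the $J$ blocks contribute $O(J\beta M\Lambda\log J)$.
4. *The longest branch of all.* There are at most $J^2$ branches. Each has $O(W\Lambda)$ tiles of rate $\Omega(1/(\beta J))$. By (5), this contributes $O(J\beta M\Lambda\log J)$.

Since $\beta=O(\log J)$, the lemma follows. ∎

Given a concentration vector $c$, let $p_{x,a}$ be the total concentration of the types of the arch of $(x,a)$. Define
$$A(c)=\{(x,a):\ p_{x,a}\ge w_x/(gM)\}.$$
As $|c|\le1$, the set $A(c)$ has weight at most $gM$.

**Lemma 17.** If $A(c)$ is not a cover, then $T_{\mathcal S}(c)\ge gJM\Lambda/2$.

*Proof.* There is a constraint each of whose branches contains a literal $(x,a)\notin A(c)$. In such a branch, the arches of that literal have at least $2w_x\Lambda$ tiles, all of rate less than $w_x/(gM)$.

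By the Chernoff bound, a sum of $h$ clocks is below $h/2$ with probability at most $e^{-h/8}$. So the delays of this branch sum to at least $gM\Lambda$, except with probability at most $e^{-\Lambda/4}$. In a given block, this holds for all branches of the constraint with probability at least $1-Je^{-\Lambda/4}\ge\frac12$.

By Lemma 15, the block then takes time at least $gM\Lambda$ from its first tile to its last tile. The $J$ blocks take these times one after another. ∎

*Proof of Theorem 8.* Apply Theorem 13 with $\varepsilon'=\varepsilon/2$. If the formula is unsatisfiable, Lemma 14 shows that $A(c)$ is never a cover, so $\mathrm{OPT}\ge gJM\Lambda/2$. If it is satisfiable, Lemma 16 applies. The ratio between the two bounds is
$$\Omega(g/\log^2J)=2^{\Omega((\log N)^{1-\varepsilon/2})}.$$
Since $n$ is polynomial in $N$, this exceeds any fixed power of $2^{(\log n)^{1-\varepsilon}}$ for large $N$. This proves the first statement.

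For the second, let $c$ achieve the stated ratio. If the formula is satisfiable, then $T_{\mathcal S}(c)<gJM\Lambda/2$, so $A(c)$ is a cover by Lemma 17. Otherwise it is not a cover. Checking whether $A(c)$ is a cover thus decides the formula in polynomial time. ∎

**Remark 18.** Theorem 8 does not give the exact approximation threshold. Uniform concentrations achieve ratio $k$, because shortening delays never postpones a tile and no concentration exceeds 1. Under the Sliding Scale Conjecture [5], Theorem 13 holds with $\delta=N^{-\Omega(1)}$, and the same reduction gives hardness within $n^{\alpha}$ for some $\alpha>0$.

## A Proof of the Extrapolation Lemma

Write $T=T_G$. Substituting $r=sy$ in the definition of $\Phi$ gives $\Phi(s)=s\,\psi(s^{-2})$, where
$$\psi(\varepsilon)=\min_{y>0}\Big(\sum_z\Big(\frac{a_z^2}{y_z}+y_z\Big)+\varepsilon T(y)\Big).$$
We extend $\psi$ to a complex disc of inverse polynomial radius, then interpolate near its centre.

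### A.1 Complex rates

Formula (2) defines $T$ as a rational function. Let $\Delta$ be the polydisc $|y_z-a_z|\le a_z/(8m)$ in $\mathbb C^m$. On $\Delta$, each rate and each sum $R$ of rates is within relative error $1/(8m)$ of its value at $a$. The modulus of each term of (2) is therefore at most
$$\Big(\frac{1+1/(8m)}{1-1/(8m)}\Big)^m\le2$$
times its value at $a$. These values are positive and sum to $T(a)\le\sum_z1/a_z\le m$. So $T$ is holomorphic near $\Delta$, and $|T|\le2m$ on $\Delta$.

Let $\Delta'$ be the polydisc $|y_z-a_z|\le a_z/(16m)$. On $\Delta'$, Cauchy's estimates give
$$|\partial_zT|\le\frac{32m^2}{a_z},\qquad|\partial_z\partial_{z'}T|\le\frac{1024m^3}{a_za_{z'}}.$$

### A.2 The minimiser is holomorphic

Let $\rho=2^{-12}m^{-4}$. For complex $|\varepsilon|<\rho$ and $y\in\Delta'$, define
$$\Psi_\varepsilon(y)_z=a_z\big(1+\varepsilon\,\partial_zT(y)\big)^{-1/2},$$
using the principal branch. Here $|\varepsilon\,\partial_zT|\le\frac12$, and $w\mapsto(1+w)^{-1/2}$ is 2-Lipschitz on the disc $|w|\le\frac12$. Hence
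$$|\Psi_\varepsilon(y)_z-a_z|\le64m^2|\varepsilon|\le\frac{a_z}{16m},\tag{6}$$
so $\Psi_\varepsilon$ maps $\Delta'$ into itself. In the norm $\max_z|y_z|/a_z$, its Lipschitz constant is at most $2\rho\cdot m\cdot1024m^3=\frac12$.

The iterates of $\Psi_\varepsilon$ from $a$ thus converge, uniformly in $\varepsilon$, to a fixed point $y(\varepsilon)$. This point is holomorphic in $\varepsilon$, and has real positive entries when $\varepsilon$ is real.

For real $\varepsilon\ge0$, the fixed point equation says that $y(\varepsilon)$ is a critical point of the function minimised in $\psi$. That function is convex on the positive orthant, since $T$ is an expectation of maxima of convex functions. So $y(\varepsilon)$ is a global minimiser. Using $a^2/y+y-2a=(y-a)^2/y$, we get, for $0<\varepsilon<\rho$,
$$\frac{\psi(\varepsilon)-2|a|}{\varepsilon}=\chi(\varepsilon):=T\big(y(\varepsilon)\big)+\sum_z\frac{(y_z(\varepsilon)-a_z)^2}{\varepsilon\,y_z(\varepsilon)}.$$

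By (6) and $|y_z|\ge\frac12$, the last sum has modulus at most $2^{13}m^5|\varepsilon|\le2m$. Hence $\chi$ is holomorphic on $|\varepsilon|<\rho$, with $|\chi|\le4m$ and $\chi(0)=T(a)$.

### A.3 Interpolation

Let $\varepsilon_j=s_j^{-2}$. Then $0<\varepsilon_j\le\rho/16$ and
$$\chi(\varepsilon_j)=s_j\big(\Phi(s_j)-2s_j|a|\big).$$
Let $P$ be the polynomial of degree less than $K$ which agrees with $\chi$ at $\varepsilon_1,\dots,\varepsilon_K$. Since $\varepsilon_i/(\varepsilon_i-\varepsilon_j)=j^2/(j^2-i^2)$, Lagrange's formula gives $P(0)=\sum_j\gamma_j\chi(\varepsilon_j)$. This is the sum in the statement of the lemma.

By Hermite's remainder formula [14, Chapter 11],
$$\chi(0)-P(0)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=\rho/2}\chi(\zeta)\prod_{j=1}^K\frac{-\varepsilon_j}{\zeta-\varepsilon_j}\,\frac{d\zeta}\zeta .$$
Each factor of the product has modulus at most $\frac{1/16}{1/2-1/16}=\frac17$. Therefore $|T(a)-P(0)|\le4m\cdot7^{-K}$. ∎
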